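# Non-cupping in every interval, and the isomorphism problem for honest degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shafer proved that every sufficiently large honest elementary degree $b$ bounds a non-zero degree that does not cup to $b$. We remove the largeness hypothesis. In fact, every non-trivial interval has an interior element that neither cups to its top nor caps to its bottom. The same holds in the honest $\alpha$-elementary degrees $\mathcal H_\alpha$ and the provability degrees $\mathcal P_{T^+}$. We then prove that all non-trivial intervals of all $\mathcal H_\alpha$ with $\alpha>\omega$ and all $\mathcal P_{T^+}$ are isomorphic. In contrast, a first-order sentence about non-cupping separates the honest elementary degrees from these lattices. Finally, the relation $\ll$ is not dense.

## 1. Introduction

A function $f:\mathbb N\to\mathbb N$ is *honest* if it is monotone, satisfies $f(x)\ge 2^x$, and has an elementary graph. Let $\mathcal H$ be the degrees of honest functions under "elementary in". For $\alpha=\omega^\beta\le\epsilon_0$ with $\beta>0$, let $\mathcal H_\alpha$ be their degrees under "$\alpha$-elementary in", so $\mathcal H_\omega=\mathcal H$. We use the following facts (see [KSW] and [S, §§2, 4]).

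* Each $\mathcal H_\alpha$ is a distributive lattice with least element $0=\deg(2^x)$. Join and meet are given by $\max$ and $\min$.
* **Growth theorem** (Kristiansen). In $\mathcal H$, $\deg f\le\deg g$ iff $f\le g^k$ for some finite iterate $g^k$.
* **Generalized growth theorem** [KSW]. In $\mathcal H_\alpha$, $\deg f\le \deg g$ iff $f\le g_\beta$ for some $\beta<\alpha$. Here $g_0=g$ and $g_\beta(x)=\max\{g_\gamma(g_\gamma(x)):\gamma<\beta,\ N(\gamma)\le N(\beta)+x\}$. The norm $N$ counts occurrences of $\omega$ in hereditary Cantor normal form, so $N(n)=n$. Each $g_\beta$ is honest.

In $\mathcal H$, write $\deg f\ll\deg g$ if some $g^k$ eventually dominates every $f^m$.

For a recursively axiomatized $T\supseteq \mathrm I\Sigma_1$, let $T^+$ be $T$ plus all true $\Pi_1$ sentences. Then $\mathcal P_{T^+}$ is the lattice of true $\Pi_2$ sentences, with $\varphi\le\psi$ iff $T^+\vdash\psi\to\varphi$.

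An element $a<b$ *cups to* $b$ if $a\vee z=b$ for some $z<b$. Capping is the dual notion.

### Previous results

Kristiansen [K1] proved that $a$ cups to $b$ in $\mathcal H$ whenever $0\ll a<b$. Shafer [S, Theorem 3.3 and Corollary 3.4] proved that every $b\gg0$ bounds a non-zero $a<b$ that does not cup to $b$, with an analogue for $\mathcal H_\alpha$. Building on Cai [C], he obtained this for all $b>0$ in $\mathcal P_{T^+}$. This also covers $\mathcal H_{\epsilon_0}$, which is isomorphic to $\mathcal P_{\mathrm{PA}^+}$ by [K2].

Three problems are left open in [S], and I know of no later progress on them.

1. Can $b\gg 0$ be weakened to $b>0$, in $\mathcal H$ and in every $\mathcal H_\alpha$? (§1 and Question 3.5.)
2. Are the $\mathcal H_\alpha$ isomorphic, or elementarily equivalent? What about the $\mathcal P_{T^+}$? (Question 4.7.)
3. Is $\ll$ dense in $\mathcal H$? (This goes back to Meyer and Ritchie [MR, §4].)

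### New results

**Theorem 1.** Let $L$ be $\mathcal H$, any $\mathcal H_\alpha$, or any $\mathcal P_{T^+}$. For all $d<b$ in $L$ there is $a$ with $d<a<b$ such that, for all $z\in L$,
$$b\le a\vee z\ \Rightarrow\ b\le d\vee z,\qquad\qquad a\wedge z\le d\ \Rightarrow\ b\wedge z\le d.$$

The first implication with $d=0$ already solves Problem 1.

**Theorem 2.** All intervals $[d,b]$ with $d<b$, in all $\mathcal H_\alpha$ with $\alpha>\omega$ and all $\mathcal P_{T^+}$, are isomorphic to one another.

Write $c\lhd u$ for the non-cupping relation $\forall z\,(u\le c\vee z\to u\le z)$. A *splitting* of $c$ is a pair $c_0,c_1$ with $c_0\vee c_1=c$ and $c_0\wedge c_1=0$. Consider the following first-order sentence.

> **Sep.** For all $c,p_0,p_1$ with $p_0\wedge p_1=0$, there is a splitting $c_0,c_1$ of $c$ such that, for all $u$ and $i\in\{0,1\}$: if $c\lhd u$ and $u\wedge c\le p_i$, then $u\wedge c\le c_i$.

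**Theorem 3.** Sep holds in every $\mathcal H_\alpha$ with $\alpha>\omega$ and every $\mathcal P_{T^+}$, but fails in $\mathcal H$.

So the $\mathcal H_\alpha$ are not all elementarily equivalent, which answers the first half of Problem 2. I do not decide whether the lattices in Theorem 2 are globally isomorphic.

**Theorem 4.** For every $a\in\mathcal H$ there is $b\gg a$ such that no $c$ satisfies $a\ll c\ll b$.

This solves Problem 3.

## 2. Clocks and cuts

### Clocks

Let $\tau(0)=1$ and $\tau(t+1)=2^{\tau(t)}$. A *clock* is a set $X\subseteq\mathbb N$ such that "$t\in X$" is decidable in time elementary in $\tau(t)$. Its elements are its *ticks*. An interval of integers is *$X$-free* if it is disjoint from $X$.

For an infinite clock $X$, let $\nu_X(t)$ be the least tick greater than $t$, and put
$$f_X(x)=\tau\big(\min\{t\in X:\tau(t)\ge2^x\}\big).$$
This function is honest, and $f_X(\tau(t))=\tau(\nu_X(t))$. Let $[X]\in\mathcal H$ be its degree. Note that $[\mathbb N]=0$.

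A *round* for $X,Y$ is an interval meeting both. When counting rounds, we require them to be disjoint. The clock $X*Y$ ticks as soon as both $X$ and $Y$ have ticked since its own previous tick (or since the beginning).

**Lemma 2.1.** Every degree in $\mathcal H$ has the form $[X]$. For infinite clocks:

(a) $[X]\le[Y]$ iff $\nu_X\le\nu_Y^k$ for some $k$, iff $X$-free intervals contain boundedly many ticks of $Y$.

(b) $[X\cup Y]=[X]\wedge[Y]$ and $[X*Y]=[X]\vee[Y]$. Hence $[Z]\le[X]\vee[Y]$ iff $Z$-free intervals contain boundedly many rounds for $X,Y$.

(c) $[X]\ll[Y]$ iff some $\nu_Y^k$ eventually dominates every $\nu_X^m$.

*Proof.* For every $x$ there is $t$ with $x\le\tau(t)\le2^x$. So, for honest $f$ and $g$, if $f\le g^k$ at all (almost all) values of $\tau$, then $f\le g^{k+1}$ everywhere (almost everywhere). With the growth theorem this gives (a) and (c). Part (b) follows from $f_{X\cup Y}=\min(f_X,f_Y)$ and
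$$\nu_{X*Y}\le\max(\nu_X,\nu_Y)\le\nu_{X*Y}^2 .$$

Given an honest $f$, let $h(t)$ be the least $s$ with $\tau(s)\ge f(\tau(t))$. Then $h$ is monotone and $h(t)>t$. The set $X=\{h^n(0):n\in\mathbb N\}$ is a clock because $f$ has an elementary graph. We have $\nu_X\le h\le\nu_X^2$ and $f(\tau(t))\le\tau(h(t))\le f^2(\tau(t))$. Hence $[X]=\deg f$. ∎

For $e=\langle i,k\rangle$, let $U_e$ be the set of $t\ge k$ such that machine $i$ accepts $t-k$ within $\tau(t)$ steps. Membership is decidable in time elementary in $e+\tau(t)$. Every clock has a translate among the $U_e$. By (a), translation preserves degrees, so every degree is $[U_e]$ for some infinite $U_e$.

Up to time $t$, each construction below consults only finitely many fixed clocks and the $U_e$ with $e\le t$, at times $\le t$. Its other work is elementary in $t$. The sets it defines are therefore clocks. When we label successive blocks of time, the $n$-th label is elementary in $n$ and mentions only indices $e\le n$.

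### Quotients

Let $q:\mathcal H\to L$ be a surjective lattice homomorphism, and abbreviate $q([X])$ to $q(X)$. Call $L$ a *$\Sigma_2$ quotient* if some $\Sigma^0_2$ relation expresses $q(X)\le q(Y)$ on indices of programs deciding infinite clocks $X,Y$. Call it *regular* if, in addition, all infinite clocks $X,Y$ satisfy:

> **(Reg)** If every $X$-free interval $(v,t]$ contains at most $v$ ticks of $Y$, then $q(X)\le q(Y)$.

**Lemma 2.2.** All $\mathcal H_\alpha$ and $\mathcal P_{T^+}$ are $\Sigma_2$ quotients. The $\mathcal H_\alpha$ with $\alpha>\omega$ and the $\mathcal P_{T^+}$ are regular.

*Proof.* The natural map $\mathcal H\to\mathcal H_\alpha$ is a surjective homomorphism, and the generalized growth theorem gives the $\Sigma^0_2$ relation.

Assume the hypothesis of (Reg) and put $g=f_Y$. Then $\nu_X(v)\le\nu_Y^{v+1}(v)$. Since $g_n\ge g^{2^n}$ and $g_\omega(x)\ge g_x(x)$, we get $f_X(x)\le g^{x+1}(x)\le g_\omega(x)$ for $x=\tau(v)$. Thus $f_X\le g_\omega\circ g\le g_{\omega+1}$ everywhere. This suffices when $\alpha>\omega$, since then $\alpha\ge\omega^2$.

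For $\mathcal P_{T^+}$, send $[X]$ to the sentence $\mathrm{Inf}(X)$ saying that $X$ is unbounded, written with a primitive recursive definition of $X$. The theory $T^+$ proves every true universal statement about primitive recursive relations. Moreover, $\mathrm I\Sigma_1+\mathrm{Inf}(Y)$ proves that for all $v,k$ some interval $(v,t]$ contains more than $k$ ticks of $Y$. So both $[X]\le[Y]$ and the hypothesis of (Reg) imply $T^+\vdash\mathrm{Inf}(Y)\to\mathrm{Inf}(X)$. Hence the map is well defined and satisfies (Reg). It sends $\cup$ to disjunction and $*$ to conjunction, so it is a homomorphism.

A true $\Pi_2$ sentence $\forall x\exists y\,\theta$ is $\mathrm I\Sigma_1$-equivalent to $\mathrm{Inf}(X)$, where $X$ is the set of steps at which a search for witnesses for $x=0,1,\dots$ in turn finds one. So the map is onto. Finally, $\emptyset'$ can enumerate the theorems of $T^+$ and find a primitive recursive definition of a given clock. ∎

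### Cuts

Fix an $\aleph_1$-saturated elementary extension $\mathcal M$ of $\mathbb N$. Clocks and computable constructions extend to $\mathcal M$. A *cut* is a non-empty initial segment $I\subseteq\mathcal M$ closed under successor. A clock *runs* in $I$ if its ticks are cofinal in $I$. Otherwise it *stops* in $I$.

The clock $X\cup Y$ stops iff both $X$ and $Y$ stop, and $X*Y$ stops iff at least one does. Translation does not affect stopping. An infinite clock that stops in $I$ has a last tick in $I$, and that tick is nonstandard.

Given $q$, call $I$ *good* if, for all infinite clocks with $q(X)\le q(Y)$, the clock $Y$ stops in $I$ whenever $X$ does. Let $\mathrm{St}(X)$ be the set of good cuts in which $X$ stops. For $x=q(X)$, write $\mathrm{St}(x)=\mathrm{St}(X)$.

**Lemma 2.3.** The map $x\mapsto\mathrm{St}(x)$ embeds $L$ in a lattice of sets, and $\mathrm{St}(0)=\emptyset$.

*Proof.* It remains only to show that $x\not\le y$ implies $\mathrm{St}(x)\not\subseteq\mathrm{St}(y)$. Take a prime ideal of the distributive lattice $L$ containing $y$ but not $x$. Let $\mathcal R$ be the infinite clocks whose images lie in the ideal, and $\mathcal S$ the other infinite clocks. Then $\mathbb N\in\mathcal R$, the class $\mathcal R$ is closed under $*$, and $\mathcal S$ is closed under $\cup$. Consider the conditions
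$$\nu_R^k(v)<\nu_S(v)\qquad(R\in\mathcal R,\ S\in\mathcal S,\ k\in\mathbb N).$$
Each is satisfiable because $[S]\not\le[R]$. By the closure properties and Lemma 2.1, any finitely many follow from a single one. So some $v\in\mathcal M$ satisfies them all.

Let $I$ be the downward closure of the elements $\nu_R^k(v)$. It is closed under every $\nu_R$ with $R\in\mathcal R$, so it is a cut. All clocks in $\mathcal R$ run in $I$, and all clocks in $\mathcal S$ stop. Thus $I$ is good and lies in $\mathrm{St}(x)\setminus\mathrm{St}(y)$. ∎

We handle uniform families of $\Sigma^0_2$ statements as follows. Write each statement as $\exists k\,\forall n\,\theta(k,n)$ with $\theta$ uniformly elementary. A *claim* is a number $r$ coding a statement of the family and a value of $k$. It is *valid* if $\forall n\,\theta(k,n)$. It is *unrefuted at $w$* if $r<w$ and $\theta(k,n)$ holds for all $n<w$. A statement is true iff it has a valid claim. For nonstandard $w$, a standard claim is unrefuted at $w$ iff it is valid.

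## 3. Proof of Theorem 1

The proof works in every $\Sigma_2$ quotient. Tracking potential cupping partners is the idea of Cai [C] and Shafer [S]. Interleaving two dual kinds of requirement follows Solovay's doubly conservative sentences (see [G]).

Let $b=q(B)$ with $0\in B$, let $d=q(D)$, and put $\Omega=\mathrm{St}(b)\setminus\mathrm{St}(d)$. We build a clock $A\supseteq B$ using two families of $\Sigma^0_2$ statements.

* $\mathrm{cup}(e)$ is $q(B)\le q(A)\vee q(D)\vee q(U_e\cup B)$. It says that in every $I\in\Omega$, at least one of $A,U_e$ stops.
* $\mathrm{cap}(e)$ is $q(A\cup U_e)\le q(D)$. It says that in every $I\in\Omega$, at least one of $A,U_e$ runs.

Call $U_e$ the *clock of* any claim for $\mathrm{cup}(e)$ or $\mathrm{cap}(e)$.

**Construction.** Put every tick of $B$ into $A$. For $t\notin B$, let $w$ and $v$ be the last ticks before $t$ of $B$ and $A$, respectively. Put $t$ into $A$ iff there is a cup claim $r$, unrefuted at $w$, such that $(v,t]$ meets both

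* the clock of $r$, and
* the clock of every cap claim $r'<r$ that is unrefuted at $w$.

Whatever index is substituted for $A$ in the statements, this defines a clock containing $B$, uniformly in that index. By the recursion theorem we may assume that the index is correct.

**Verification.** Fix $I\in\Omega$, and let $w$ be the last tick of $B$ in $I$. We show by induction on valid standard claims $r$ that the clock of $r$ stops in $I$ if $r$ is a cup claim, and runs in $I$ if $r$ is a cap claim.

Suppose $r$ is a valid cup claim whose clock runs. By induction, the clocks of all earlier valid cap claims run. If $A$ had a last tick $v$ in $I$, some $(v,t]\subseteq I$ would meet all these finitely many clocks, and $A$ would tick again. So $A$ runs, contradicting the validity of $r$.

Suppose $r$ is a valid cap claim whose clock stops. By induction, the clocks of all earlier valid cup claims stop. Choose $v_0\in I$ beyond $w$ and beyond all ticks in $I$ of these finitely many clocks. If $A$ ticks at some $v\ge v_0$, it cannot tick again in $I$. Indeed, a cup claim below $r$ needs a tick of its own clock, and a cup claim above $r$ needs a tick of the clock of $r$. So $A$ stops, again contradicting validity.

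Put $a=q(A)\vee d$, so $d\le a\le b$. Let $z=q(U_e)$.

If $b\le a\vee z$, then $\mathrm{cup}(e)$ holds. Hence $\Omega\subseteq\mathrm{St}(z)$, that is, $b\le d\vee z$.

If $a\wedge z\le d$, then $\mathrm{cap}(e)$ holds. Hence $\Omega\cap\mathrm{St}(z)=\emptyset$, that is, $b\wedge z\le d$.

Taking $z=d$ in the first implication gives $a\ne b$. Taking $z=b$ in the second gives $a\ne d$. ∎

## 4. Proof of Theorem 2

We prove the theorem for all regular quotients. It is analogous to the Maass–Stob theorem on major subsets [MS]. As in Lachlan's isomorphism theorem for precomplete equivalence relations [L], the recursion theorem lets us control one member of each matched pair. Here we coordinate the two sides by a game.

### A finite game

Let $\mathbb X$ be the space of pairs $(x,y)$ of subsets of $\mathbb N$, and identify $n$ with $\{0,\dots,n-1\}$. A clopen $Z\subseteq\mathbb X$ has *level $n$* if membership depends only on $(x\cap n,y\cap n)$. Clopen sets are coded by finite tables.

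Say that *Second enforces* such a $Z$ if there is a function $\sigma$ assigning a subset of $n$ to each chain
$$\gamma=(\emptyset=x_0\subsetneq\dots\subsetneq x_k\subseteq n),\qquad k\ge0,$$
such that $(x_k,\sigma(\gamma))\in Z$, and $\sigma(\gamma)\subseteq\sigma(\gamma')$ whenever $\gamma$ is an initial segment of $\gamma'$. Define *First enforces $Z$* by exchanging the two coordinates.

These notions do not depend on the choice of $n$, since extra coordinates can be ignored. Exhaustive search decides them, and finds $\sigma$, in time elementary in $n$. Both players enforce $\mathbb X$, and neither enforces $\emptyset$.

**Lemma 4.1.** For clopen $Z$, either Second enforces $Z$ or First enforces $\mathbb X\setminus Z$.

*Proof.* Starting at $(\emptyset,\emptyset)$, let the players alternate. On each turn a player enlarges their own coordinate within $n$ or passes. Two consecutive passes end the game, and Second wins iff the final position is in $Z$. This game is finite, so one player has a winning strategy. Suppose it is Second; the other case is symmetric.

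Consider a partial play following the strategy that is empty or ends with a proper move by First. Let First pass until the game ends, and then go back to just before First's last pass. The position is now in $Z$, and First is to move. Call this *settling* the play.

Given a chain, settle the empty play, let First move to $x_1$, settle, let First move to $x_2$, settle, and so on. Let $\sigma(\gamma)$ be the resulting second coordinate. ∎

### Playing the game with clocks

**Lemma 4.2.** Fix a regular quotient and an infinite clock $B$ with $0\in B$. From any oracle program $p$ one can compute indices of clocks $V_0,V_1,\dots$ with the following property. Suppose $p$, with oracle $\emptyset'$, computes clopen sets $Z_0\supseteq Z_1\supseteq\cdots$, each enforced by Second. Then for every $I\in\mathrm{St}(B)$,
$$o(I):=\big(\{i\in\mathbb N:U_i\text{ stops in }I\},\ \{j\in\mathbb N:V_j\text{ stops in }I\}\big)\in\bigcap_sZ_s .$$

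*Proof.* For each $w$, run $p$ for $w$ steps on the inputs below $w$, using the stage-$w$ approximation to $\emptyset'$. Take the longest initial segment of outputs that are defined, are tables of level at most $w$, and have an intersection enforced by Second. Call this intersection $Z^w$; the empty intersection is $\mathbb X$. Let $\sigma_w$ be the first function witnessing that Second enforces $Z^w$ at level $w$. Under the hypothesis on $p$, for each $s$ we have $Z^w\subseteq Z_s$ for all large $w$.

Put every tick of $B$ into every $V_j$. For $t\notin B$, let $w=w(t)$ be the last tick of $B$ before $t$. We order the clocks by their most recent ticks, as in the latest appearance record of [GH]. For $i<w$, put
$$\ell_i(t)=\max\big(\{w\}\cup(U_i\cap[w,t))\big),\qquad m(t)=\min\big(\{t\}\cup\{\ell_i(t):i<w,\ t\in U_i\}\big).$$
Let $\gamma(t)$ be the chain consisting of $\emptyset$ and the distinct sets $\{i<w:\ell_i(t)\le h\}$ for $h<m(t)$. Its last member is
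$$x(t)=\{i<w:\ell_i(t)<m(t)\}.$$
Let $y(t)=\sigma_w(\gamma(t))$, so that $(x(t),y(t))\in Z^w$. Put $t\in V_j$ iff $j\notin y(t)$. Note that $t\in U_i$ implies $i\notin x(t)$.

Now fix $I\in\mathrm{St}(B)$.

*Step 1: if $i$ is standard and $U_i$ stops in $I$, then $i\in x(t)$ for all sufficiently late $t\in I$.*

Let $X=B\cup U_i$ and $Y=X\cup\{t\notin B:i<w(t),\ i\notin x(t)\}$. On an $X$-free interval $(v,t']$, the value $w(t)$ is constant and at most $v$. At any tick $t$ of $Y$ in this interval, $m(t)\le\ell_i(t)\le v$. So some $U_{i'}$ with $i'<w(t)$ ticks at $t$ for the first time in the interval. This happens at most $v$ times. By (Reg), $q(X)\le q(Y)$. Since $X$ stops in the good cut $I$, so does $Y$.

*Step 2: $o(I)\in Z_s$ for each standard $s$.*

Let $Z_s$ have level $n$. Choose $J=[t_0,t_1]\subseteq I$, after the last tick $w$ of $B$ in $I$, such that for all $i<n$:

* each of $U_i$ and $V_i$ ticks in $J$ iff it runs in $I$;
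* if $U_i$ stops in $I$, then $i\in x(t)$ throughout $J$.

Choose $t^*\in J$ minimizing $m$, and let $m^*=m(t^*)$. Let $i<w$. If $\ell_i(t_0)<m^*$, then $U_i$ does not tick in $J$, since its first tick would give a value of $m$ below $m^*$. So $\ell_i$ is constant on $J$. If $\ell_i(t_0)\ge m^*$, then $\ell_i\ge m^*$ throughout $J$.

Thus, for $h<m^*$, the set $\{i<w:\ell_i(t)\le h\}$ does not depend on $t\in J$. So $\gamma(t^*)$ is an initial segment of $\gamma(t)$ for every $t\in J$, and
$$x(t^*)\subseteq x(t),\qquad y(t^*)\subseteq y(t).$$

Now let $i<n$. If $U_i$ runs, it ticks at some $t\in J$, so $i\notin x(t^*)$. If it stops, then $i\in x(t^*)$ by the choice of $J$. Likewise, $i\in y(t^*)$ iff $V_i$ has no tick in $J$, iff $V_i$ stops. So $o(I)$ agrees below $n$ with $(x(t^*),y(t^*))$. This pair lies in $Z^w$, and $Z^w\subseteq Z_s$ because $w$ is nonstandard. ∎

### The isomorphism

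Let $[d,b]$ and $[d',b']$ be non-trivial intervals in two regular quotients. Choose clocks $B,D,B',D'$ representing the endpoints, with $0\in B\cap B'$. Put $\Omega=\mathrm{St}(b)\setminus\mathrm{St}(d)$ and $\Omega'=\mathrm{St}'(b')\setminus\mathrm{St}'(d')$. Both are non-empty.

By Lemma 2.3, $[d,b]$ is isomorphic to the family of sets $\mathrm{St}(X)\cap\Omega$, where $X$ ranges over all clocks. Such a set corresponds to $q(X\cup B)\vee d$. Each of these sets is $\mathrm{St}(U_i)\cap\Omega$ for some $i$. The same holds on the primed side.

Let $p$ be any oracle program, regarded as a candidate for computing a sequence of pairs $(Z_s,Z_s')$. Apply Lemma 4.2 to the first components to get clocks $V_j$ and a map $o:\Omega\to\mathbb X$. Apply its mirror image, with $B'$, to the second components to get clocks $V_i'$ and the map
$$o'(I)=\big(\{i:V'_i\text{ stops in }I\},\ \{j:U_j\text{ stops in }I\}\big),\qquad I\in\Omega'.$$

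Say that $o$ *avoids* a clopen set if its range is disjoint from that set. This is $\Sigma^0_2$, uniformly in $p$. Indeed, there is no $I\in\Omega$ in which $X_1,\dots,X_k$ stop and $Y_1,\dots,Y_l$ run iff
$$q(B\cup X_1\cup\dots\cup X_k)\le q\big(D*(B\cup Y_1)*\dots*(B\cup Y_l)\big).$$
The same applies to $o'$. Using $\emptyset'$, list as $K_0,K_1,\dots$ all clopen sets avoided by $o$ or by $o'$, allowing repetitions. Tag each entry with one of the two maps that avoids it.

Give each point of $K_0\cup\dots\cup K_{s-1}$ the tag of the first entry containing it. This partitions the union into clopen sets $E_s$, avoided by $o$, and $E'_s$, avoided by $o'$. Both sequences are increasing.

Call $s$ *critical* if Second enforces $E_s$ or First enforces $E_s'$. Stage $0$ is not critical. As long as no critical stage has been reached, define
$$(Z_s,Z_s')=(\mathbb X\setminus E_s',\ \mathbb X\setminus E_s).$$
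If there is a first critical stage $r$, then for all $s\ge r$ define
$$(Z_s,Z'_s)=\begin{cases}(E_r,\ Z'_{r-1})&\text{if Second enforces }E_r,\\ (Z_{r-1},\ E'_r)&\text{otherwise.}\end{cases}$$
Both sequences are decreasing, since $E_r\cap E_r'=\emptyset$. By Lemma 4.1 and the definition of a critical stage, Second enforces every $Z_s$ and First enforces every $Z'_s$.

From any $p$ we have effectively produced an oracle program computing these sequences. By the relativized recursion theorem, choose $p$ that computes its own sequences. Lemma 4.2 then gives
$$o[\Omega]\subseteq\bigcap_s Z_s,\qquad o'[\Omega']\subseteq\bigcap_sZ'_s .$$

There is no critical stage. Otherwise the non-empty range of $o$ would lie in $E_r$, or that of $o'$ in $E_r'$, although these sets are avoided. Consequently both maps avoid $E_s\cup E_s'$ for every $s$. So $o$ and $o'$ avoid exactly the same clopen sets.

Now match
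$$\mathrm{St}(U_i)\cap\Omega\ \longleftrightarrow\ \mathrm{St}'(V_i')\cap\Omega',\qquad \mathrm{St}(V_j)\cap\Omega\ \longleftrightarrow\ \mathrm{St}'(U_j)\cap\Omega' .$$
An inclusion between two of the unprimed sets says that $o$ avoids a certain clopen set. The matching inclusion says that $o'$ avoids the same set. So the matching preserves and reflects inclusion. It covers both families, and therefore defines an isomorphism $[d,b]\cong[d',b']$. ∎

## 5. Proof of Theorem 3

### Sep holds in every regular quotient

Let $c=q(C)$ with $0\in C$, and let $p_0\wedge p_1=0$. We use claims for the statements $q(U_e\cup C)\le p_i$. Such a claim has *clock* $U_e$ and *colour* $i$.

Given $t$, let $w$ be the last tick of $C$ with $w\le t$. Let $r(t)$ be the least claim unrefuted at $w$ whose clock has no tick in $[w,t]$, and give $t$ the colour of that claim. If there is no such claim, set $r(t)=w$ and give $t$ colour $0$. Put
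$$C_i=C\cup\{t:t\text{ does not have colour }i\},\qquad c_i=q(C_i).$$

From a tick $w$ of $C$ until just before the next, $r(t)$ is non-decreasing and at most $w$. So (Reg) applies to $C$ and $C\cup\{t>0:r(t)\ne r(t-1)\}$. Hence in every $I\in\mathrm{St}(c)$ the value $r(t)$ is eventually constant, and exactly one of $C_0,C_1$ stops. If $C$ runs, both run. Thus $c_0,c_1$ is a splitting of $c$.

Suppose $u=q(U_e)$ satisfies $c\lhd u$ and $u\wedge c\le p_i$. Let $Z$ be the set of $t$ such that the last tick $\le t$ of $U_e\cup C$ belongs to $U_e$. This is an infinite clock. It stops whenever $U_e$ stops and $C$ runs. So $u\le c\vee q(Z)$, and hence $u\le q(Z)$.

Let $I\in\mathrm{St}(u\wedge c)$, and let $w$ be the last tick of $C$ in $I$. Since $Z$ stops in $I$, the clock $U_e$ has no tick $\ge w$ in $I$. There is a valid standard claim with clock $U_e$, so the eventual value of $r(t)$ in $I$ is a standard claim, and hence a valid one. Its clock stops in $I$, so $I\in\mathrm{St}(p_{i'})$, where $i'$ is its colour. Also $I\in\mathrm{St}(p_i)$, which forces $i'=i$. Thus $C_i$ stops in $I$. This proves $u\wedge c\le c_i$.

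### Sep fails in $\mathcal H$

Fix an elementary function $\pi$, with $\pi(r)\le r$, that takes every value infinitely often.

**Construction.** Divide time into consecutive *blocks* labelled $(e_0,e_1,k,n)$ with $k,n\ge1$, using every label. A block consists of successive *attempts*. An attempt goes through *phases* $1,\dots,2k$ in order, unless it ends early. Times in phase $j$ have colour $j\bmod 2$. For each $j$ we keep a set $S_j$, empty at the start of the block.

Suppose time $t$ is the $\ell$-th step of phase $j$ in the current attempt, and let $i=j\bmod2$. Apply the first applicable rule.

1. If $\ell=n$, end the attempt and the block.
2. If some $r\le\ell$ has $r\notin S_j$ and $t\in U_{\pi(r)}$, add the least such $r$ to $S_j$ and end the attempt. A new attempt starts at $t+1$.
3. If $t\in U_{e_{1-i}}$, *pass* the phase and empty $S_j$. If $j<2k$, start phase $j+1$ at $t+1$. If $j=2k$, end the attempt and the block.
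4. Otherwise, continue the phase.

Every attempt is finite. So is every block: otherwise let $j$ be the largest phase entered infinitely often in it. Eventually phase $j$ is never passed. Then $S_j$ is never emptied, yet every visit to phase $j$ adds a new number $\le n$ to it, which is impossible.

Let $C$ be the set of last steps of attempts, and $F\subseteq C$ the set of last steps of blocks. Let $P_i=C\cup\{t:t\text{ does not have colour }i\}$. Put $c=[C]$ and $p_i=[P_i]$. Since $P_0\cup P_1=\mathbb N$, we have $p_0\wedge p_1=0$.

**Defeating a splitting.** Let $c_0=[U_{e_0}]$ and $c_1=[U_{e_1}]$ split $c$. Choose $k\ge2$ such that no $C$-free interval contains $k-1$ rounds for $U_{e_0},U_{e_1}$. Call the blocks with labels $(e_0,e_1,k,n)$, $n\ge1$, *relevant*.

No attempt in a relevant block passes all its phases, since its first $2k-2$ phases would supply $k-1$ rounds in a $C$-free interval. So every relevant block ends by rule 1, and contains a phase of length $n$. Let $j$ be least such that phase $j$ has unbounded length in relevant blocks. Let $h$ bound the total length of the phases below $j$ in any attempt in a relevant block. Put $i=j\bmod 2$ and
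$$W=F\cup\{t:t\text{ is not in a phase}\le j\text{ of a relevant block}\},\qquad u=[W].$$

*First, $u\wedge c\le p_i$.* A $(W\cup C)$-free interval lies in the phases $\le j$ of a single attempt in a relevant block. It contains at most $h$ ticks of $P_i$.

*Second, $u\wedge c\not\le c_i$.* An occurrence of phase $j$ in a relevant block, with its last step removed, is free of $W$, $C$ and $U_{e_{1-i}}$. These intervals have unbounded length. So $u\wedge c\wedge c_{1-i}>0$, whereas $c_i\wedge c_{1-i}=0$.

*Third, $c\lhd u$.* Suppose $u\le c\vee[U_e]$. Choose $m$ such that no $W$-free interval contains $m$ rounds for $C,U_e$. Choose $\rho$ such that $\pi$ takes the value $e$ at least $m$ times on $[0,\rho]$. Let $J$ be a maximal $W$-free interval. We bound the size of $J\cap U_e$ independently of $J$.

The interval $J$ lies in one relevant block. It begins either at the start of the block, or at the start of an attempt whose predecessor passed phase $j$. So $S_j$ is empty when $J$ begins. It is not emptied during $J$, except possibly at the last step.

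Call $t\in J\cap U_e$ *late* if it is the $\ell$-th step of phase $j$ for some $\ell\ge\rho$. Any $r$ with $\pi(r)=e$ that enters $S_j$ during $J$ does so at a time in $C\cap U_e$, and that time is itself a round. So some $r\le\rho$ with $\pi(r)=e$ stays outside $S_j$ throughout $J$. Rule 1 never applies in $J$, because $J\cap F=\emptyset$. Hence at each late tick, rule 2 adds a new number $\le\rho$ to $S_j$. There are thus at most $\rho+1$ late ticks.

At most $m$ attempts meet $J\cap U_e$, since each of them except possibly the last is a round contained in $J$. Each contains at most $h+\rho$ elements of $J\cap U_e$ that are not late. Therefore
$$|J\cap U_e|\le\rho+1+m(h+\rho),$$
and $u\le[U_e]$.

So no splitting of $c$ is as Sep requires. ∎

**Remark.** Theorem 2 cannot be extended to $\alpha=\omega$. The degrees $c,p_0,p_1,u$ above all lie below $[F]$, so Sep fails in the interval $[0,[F]]$ of $\mathcal H$. But Sep holds in every interval $[0,b]$ of a regular quotient, because replacing $z$ by $z\wedge b$ shows that $\lhd$ means the same there as in the whole lattice.

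## 6. Proof of Theorem 4

Let $a=[A]$. The *weight* of an interval is the number of ticks of $A$ in it. A *gap* of an infinite clock $X$ is an interval $(w,\nu_X(w)]$ with $w\in X$. Call $X$ *sparse* if the weights of its gaps tend to infinity.

If $X$ is sparse, then $a\ll[X]$ by Lemma 2.1(c) with $k=2$. Conversely, if $a\ll[X]$ with constant $k$ in that lemma, then keeping every $k$-th tick of $X$ gives a sparse clock of the same degree. Translation changes weights by a bounded amount. So every $c\gg a$ is $[U_e]$ for some sparse $U_e$.

**Construction.** We build $B$ one gap at a time, starting with $0\in B$. Gaps are grouped into blocks labelled $(e,k)$ with $k\ge1$, each label being used infinitely often. For each triple $(e,k,j)$ with $1\le j\le k$ we keep a *record*, initially $e+k$, which persists between blocks.

The $j$-th gap of a block labelled $(e,k)$, starting at $w$, ends at the first $t>w$ such that one of the following holds.

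1. The time $t$ is the second tick of $U_e$ after $w$, and the weight of $(w,t]$ exceeds the record of $(e,k,j)$. This weight then becomes the new record.
2. The weight of $(w,t]$ is at least $w$.

The gap is *successful* if it contains at most two ticks of $U_e$. A block ends after its first unsuccessful gap, or after $k$ successful gaps.

**Verification.** Rule 2 ensures that every gap ends. For each $n$, only finitely many gaps have weight at most $n$. Those ending by rule 2 start at some $w\le n$. Those ending by rule 1 belong to the finitely many triples with $e+k<n$, and the weights used by each triple strictly increase. So $B$ is sparse, and $b=[B]\gg a$.

Suppose $a\ll c\ll b$. Write $c=[U_e]$ with $U_e$ sparse, and choose $k\ge1$ such that $\nu_B^k$ eventually dominates every iterate of $\nu_{U_e}$. We show by induction on $j\le k$ that infinitely many blocks labelled $(e,k)$ have a successful $j$-th gap.

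Infinitely many such blocks have a $j$-th gap, trivially for $j=1$ and by induction otherwise. Suppose almost all these gaps are unsuccessful. Rule 1 always gives a successful gap, so the record of $(e,k,j)$ is eventually constant. An unsuccessful gap starting at $w$ continues past the second tick $t$ of $U_e$ after $w$. But $(w,t]$ contains a whole gap of $U_e$, so for large $w$ its weight exceeds the record. Rule 1 would then have ended the gap at $t$, a contradiction.

Thus, for infinitely many $w$, the interval $(w,\nu_B^k(w)]$ contains at most $2k$ ticks of $U_e$. For these $w$ we have $\nu_{U_e}^{2k+1}(w)>\nu_B^k(w)$, contradicting the choice of $k$. ∎

## References

[C] M. Cai, *Higher unprovability*, preprint, as cited in [S].

[G] D. Guaspari, *Partially conservative extensions of arithmetic*, Trans. Amer. Math. Soc. 254 (1979).

[GH] Y. Gurevich and L. Harrington, *Trees, automata, and games*, Proc. 14th ACM STOC (1982).

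[K1] L. Kristiansen, *Subrecursive degrees and fragments of Peano arithmetic*, Arch. Math. Logic 40 (2001).

[K2] L. Kristiansen, *Degrees of total algorithms versus degrees of honest functions*, Proc. CiE 2012.

[KSW] L. Kristiansen, J.-C. Schlage-Puchta and A. Weiermann, *Streamlined subrecursive degree theory*, Ann. Pure Appl. Logic 163 (2012).

[L] A. H. Lachlan, *A note on positive equivalence relations*, Z. Math. Logik Grundlag. Math. 33 (1987).

[MR] A. R. Meyer and D. M. Ritchie, *A classification of the recursive functions*, Z. Math. Logik Grundlag. Math. 18 (1972).

[MS] W. Maass and M. Stob, *The intervals of the lattice of recursively enumerable sets determined by major subsets*, Ann. Pure Appl. Logic 24 (1983).

[S] P. Shafer, *Honest elementary degrees and degrees of relative provability without the cupping property*, Ann. Pure Appl. Logic 168 (2017), 1017–1031. Numbering follows the April 2016 version, arXiv:1604.06592.
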